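\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SST}{\mathcal{S}({\rm ST})}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\HH}{{\rm H}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[The looping basis of the Homflypt skein module]
{A short proof for the looping basis of the Homflypt skein module of the solid torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Homflypt skein module, solid torus, affine Hecke algebra, mixed braids, Markov trace}
\subjclass[2020]{57K31, 57K14, 20F36, 20C08}

\begin{abstract}
We give a short proof of the theorem of Diamantis and Lambropoulou that the
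monomials $t^{k_0}t_1^{k_1}\cdots t_n^{k_n}$ in the commuting looping elements
yield a basis of the Homflypt skein module of the solid torus. One identity on
two strands lets us remove the last strand of such a monomial while staying
among monomials. The resulting expansion in the basis of Turaev and
Hoste--Kidwell is unitriangular. The statement of the theorem needs a correction
concerning the order of the exponents, and we determine exactly which orders
work. Any choice of one monomial for each multiset of exponents gives a basis
over the field of fractions. It gives a basis over the Laurent polynomial ring
if and only if exponents of equal sign occur in non-increasing order of
absolute value.
\end{abstract}

\maketitle

\section{Introduction}

Let ST be the solid torus. Its \emph{Homflypt skein module} $\SST$ is generated
over $\Z[u^{\pm1},z^{\pm1}]$ by the isotopy classes of oriented links in ST,
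subject to the relations $u^{-1}L_+-uL_-=zL_0$. The empty link $\emptyset$ is
included, and the unknot equals $z^{-1}(u^{-1}-u)\emptyset$. Writing ST as an
annulus times an interval, one multiplies links by stacking them. We represent
links by mixed braids, whose generator $t$ and looping elements $t_i$, $t_i'$
are recalled in Section~1. The starting point of the subject is the following
result, which we quote in the braid form of \cite{La}.

\begin{thm}[Turaev \cite{Tu}, Hoste--Kidwell \cite{HK}]\label{turaev}
$\SST$ is the polynomial algebra over $\Z[u^{\pm1},z^{\pm1}]$ in the variables
$s_k$, $k\in\Z\setminus\{0\}$, where $s_k$ is the closure of $t^k$.
\end{thm}

The monomials in the $s_k$ form the classical basis $\Lambda'$. Lambropoulou
\cite{La} recovered it from a Markov trace on the generalized Hecke algebras of
type B. In her normalization $\SST$ is the polynomial algebra in the $s_k$ over
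$\Z[q^{\pm1},z^{\pm1}]$, and a mixed braid stands for its trace. We treat the
two normalizations together and write $R$ for the ground ring of either one.
(The two variables called $z$ are different, and never occur together.)

Following a prediction of Przytycki, and with a view to lens spaces, Diamantis
and Lambropoulou \cite[Theorem~2]{DL1} state that the monomials
\[
t^{\bk}:=t^{k_0}t_1^{k_1}\cdots t_n^{k_n},\qquad
\bk=(k_0,\ldots,k_n),\quad k_i\in\Z\setminus\{0\},
\]
form a $\Z[q^{\pm1},z^{\pm1}]$-basis of $\SST$. This cannot hold literally for
all sequences $\bk$, because
\begin{equation}\label{counter}
\tr(tt_1^2)=(q^2-q+1)\,\tr(t^2t_1)+q(q-1)z\,\tr(t^3)
\end{equation}
(see Example~\ref{ex}). As for $\Lambda'$, one monomial is intended for each
multiset of exponents, and later accounts impose $k_i\ge k_{i+1}$ \cite{DL2} or
$k_i\le k_{i+1}$ \cite{D}. The choice turns out to matter.

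Call a set $K$ of finite sequences of non-zero integers a \emph{transversal} if
it contains exactly one arrangement of every finite multiset of non-zero
integers. Put $\Lambda(K)=\{t^{\bk}:\bk\in K\}$, where the empty sequence gives
the unit of $\SST$. Call $\bk$ \emph{ordered} if $|k_i|\ge|k_j|$ whenever $i<j$
and $k_i,k_j$ have the same sign. The main theorem reads as follows.

\begin{thm}\label{main}
If $K$ is a transversal consisting of ordered sequences, then $\Lambda(K)$ is
an $R$-basis of $\SST$. In particular, the set
\[
\Lambda=\{t^{k_0}t_1^{k_1}\cdots t_n^{k_n}:\
k_0\ge\cdots\ge k_r>0,\ \ k_{r+1}\le\cdots\le k_n<0\},
\]
where either group of exponents may be empty, is a basis over
$\Z[q^{\pm1},z^{\pm1}]$ in the trace normalization and over
$\Z[u^{\pm1},z^{\pm1}]$ in the skein normalization.
\end{thm}

The next result settles all other readings of the statement, and shows that the
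hypothesis of Theorem~\ref{main} cannot be weakened. Put $\theta=(q-1)^2/q$ in
the trace normalization and $\theta=z^2$ in the skein normalization.

\begin{thm}\label{sharp}
Let $K$ be any transversal.
\begin{itemize}
\item[(i)] $\Lambda(K)$ is linearly independent. It is a basis of $\SST$ once
the elements of $1+\theta\,\Z[\theta]$ are inverted, and hence over the field of
fractions of $R$.
\item[(ii)] If some $\bk\in K$ is not ordered, then $\Lambda(K)$ is not a basis
over $R$.
\end{itemize}
\end{thm}

So both monotone conventions give bases for generic $q$. Neither gives a basis
over $\Z[q^{\pm1},z^{\pm1}]$, since one admits $(-1,-2)$ and the other admits
$(1,2)$. The set of all $t^{\bk}$ spans $\SST$ over $R$, since it contains
$\Lambda$.

The argument of \cite{DL1} converts $\Lambda'$ into $\Lambda$. It passes through
a linear basis of the Hecke algebra, and most of its length is spent on the gaps
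in the indices and the braiding tails which this creates. We go in the opposite
direction, and neither difficulty arises. There are two steps:

\smallbreak
$\bullet$ we remove the last strand of $t^{\bk}$ by a recursion whose correction
terms only move part of the last exponent to an earlier position;

\smallbreak
$\bullet$ we observe that such moves lower a pair of natural numbers attached
to $\bk$.

\smallbreak
The only results we import are Theorem~\ref{turaev} and the existence of the
trace, both of which are also taken as given in \cite{DL1}.

The idea of a triangular comparison with $\Lambda'$ comes from \cite{DL1}.
Formula~\eqref{bern} below is Bernstein's relation \cite{Lu}, which is used in
\cite{DL1} as well. Recursions for partial traces of powers of Jucys--Murphy
elements are a known tool: see Nazarov \cite{Na} for Brauer algebras, and
Ogievetsky--Poulain d'Andecy \cite{OP} for partial traces on affine Hecke
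algebras. Our Lemma~\ref{rec} is in essence a bubble slide relation of
Brundan--Savage--Webster \cite{BSW}, written in braid form and proved directly.
The moves on exponents are a signed version of raising operators
\cite[Chapter~I]{Ma}. Further bases of $\SST$ were given by Gabrov\v sek and
Mroczkowski \cite{GM} by means of arrow diagrams. We do not use their results,
and we do not claim that our bases differ from theirs.

Section~1 fixes the algebraic setting and Section~2 introduces the ordering.
In Section~3 we expand $t^{\bk}$ in the basis $\Lambda'$. Theorem~\ref{main}
follows in Section~4.1. Theorem~\ref{sharp}, which is not needed for it, is
proved in Section~4.2.

\section{The algebraic setting}

\subsection{Mixed braids and the Hecke algebra}

View ST as the complement of an unknot in $S^3$, the closure of a fixed strand.
The braids with this fixed strand and $n$ moving strands form the group
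$B_{1,n}$. It has generators $t,g_1,\ldots,g_{n-1}$, subject to the usual braid
relations among the $g_i$, to $tg_1tg_1=g_1tg_1t$, and to $tg_i=g_it$ for $i>1$.
The \emph{looping elements} are $t_0=t_0'=t$ and
\[
t_i=g_i\cdots g_1\,t\,g_1\cdots g_i,\qquad
t_i'=g_i\cdots g_1\,t\,g_1^{-1}\cdots g_i^{-1}.
\]
In $t_i$ one strand goes once around all the strands to its left, so $t_i$
commutes with every braid on those strands. In particular the $t_i$ commute with
each other. Also $t_i$ commutes with $g_j$ for $j\ge i+2$.

Let $\HH_{1,n}$ be the quotient of the group algebra $RB_{1,n}$ by the relations
\[
g_i^2=\alpha g_i+\beta,\qquad\text{equivalently}\qquad g_i-\alpha=\beta g_i^{-1},
\]
and let $\HH_{1,0}=R$. Here $(\alpha,\beta)=(q-1,q)$ in the trace normalization
and $(\alpha,\beta)=(uz,u^2)$ in the skein normalization. In both cases $\beta$
is a unit and $\theta=\alpha^2/\beta$.

\subsection{The basis $\Lambda'$ in algebraic terms}

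Let $\tau_n:\HH_{1,n}\to\SST=R[s_k:k\ne0]$ be the linear map given by the trace
or by the closure, with $\tau_0(1)=1$. We use only two properties of these maps.
There are scalars $c_+,c_-,s_0\in R$ such that, for $a,b\in\HH_{1,n}$,
\begin{align}
\tau_{n+1}(a\,g_n^{\pm1}\,b)&=c_\pm\,\tau_n(ab) &&(n\ge1),\label{T1}\\
\tau_{n+1}(a\,{t_n'}^{k})&=s_k\,\tau_n(a) &&(n\ge0,\ k\in\Z).\label{T2}
\end{align}

The trace of \cite[Theorem~6]{La} satisfies $\tr(ab)=\tr(ba)$, $\tr(1)=1$,
$\tr(ag_n)=z\,\tr(a)$ and $\tr(a{t'_n}^k)=s_k\tr(a)$. These rules give
\eqref{T1} and \eqref{T2} with $c_+=z$, $c_-=q^{-1}(z+1-q)$ and $s_0=1$.

For the closure, \eqref{T1} holds with $c_\pm=1$ by conjugation and
destabilization. In $a\,{t_n'}^k$ the last strand stays on one side of all the
other moving strands. Its closure can therefore be moved into a layer of its
own, where it is the knot $s_k$. This gives \eqref{T2}, with
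$s_0=z^{-1}(u^{-1}-u)$.

For any sequence of integers $\bk=(k_0,\ldots,k_n)$ put
$s_{\bk}=s_{k_0}\cdots s_{k_n}$. By \eqref{T2} this is the class of
$t^{k_0}{t_1'}^{k_1}\cdots{t_n'}^{k_n}$. For every transversal $K$ we have
$\Lambda'=\{s_{\bk}:\bk\in K\}$.

\section{An ordering on the exponents}

\begin{defn}
Let $\bk$ be a finite sequence of integers, zeros allowed. Let $i<j$, let
$k_j\neq0$ have sign $\epsilon$, and let $1\le l\le|k_j|$. The \emph{transfer}
of size $l$ from position $j$ to position $i$ replaces $k_i$ by $k_i+\epsilon l$
and $k_j$ by $k_j-\epsilon l$. It is \emph{partial} if $l<|k_j|$. If $l=|k_j|$
it is \emph{total}, and the entry in position $j$ is then deleted. A
\emph{descendant} of $\bk$ is the result of one or more transfers.
\end{defn}

\begin{defn}
The \emph{complexity} of $\bk$ is the pair $\chi(\bk)=(\|\bk\|,\omega(\bk))$,
where
\[
\|\bk\|=\sum_j|k_j|,\qquad \omega(\bk)=\sum_{i<j,\ k_ik_j>0}|k_j|.
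\]
Complexities are compared lexicographically.
\end{defn}

\begin{lemma}\label{order}
Let $\bk$ have non-zero entries, let $\bm$ be a descendant of $\bk$, and let
$\bm^*$ be an ordered arrangement of the non-zero entries of $\bm$. Then
$\chi(\bm^*)<\chi(\bk)$.
\end{lemma}

\begin{proof}
No transfer raises the norm $\|\cdot\|$, and a transfer between entries of
opposite signs lowers it. Since $\|\bm^*\|=\|\bm\|$, we may assume that no such
transfer is used. Then no zero entry ever appears, and every transfer is between
entries of the same sign.

Write $\omega(\bk)=\sum_j r_j|k_j|$, where $r_j$ is the number of earlier
entries with the sign of $k_j$. A transfer from $j$ to $i$ between entries of
the same sign lowers this sum by $l(r_j-r_i)>0$, and deleting an entry cannot
raise any of the coefficients $r_p$. Hence $\omega(\bm)<\omega(\bk)$. Finally
$\omega(\bm^*)\le\omega(\bm)$, because in an ordered sequence each pair of equal
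sign contributes the smaller of its two absolute values.
\end{proof}

\section{From $\Lambda$ to $\Lambda'$}

\subsection{A relation on two strands}

It is convenient to rescale the looping elements. Put $x_i=\beta^{-i}t_i$, so
that $x_i=\beta^{-1}g_ix_{i-1}g_i$. Put also $\kappa_+=\alpha/\beta$ and
$\kappa_-=-\alpha$.

\begin{lemma}\label{two}
Let $x=x_{i-1}$, $y=x_i$ and $g=g_i$. For $k=\epsilon m$ with $\epsilon=\pm1$
and $m\ge1$,
\begin{equation}\label{key}
y^k=g\,x^kg^{-1}+\kappa_\epsilon\sum_j x^jg^{\epsilon}x^{k-j}
+\theta\sum_{l=1}^{m-1}l\,x^{\epsilon l}y^{k-\epsilon l},
\end{equation}
where $j$ runs over the $m$ integers with $\min(0,k)\le j<\max(0,k)$.
\end{lemma}

\begin{proof}
The quadratic relation gives $yg=\beta^{-1}gxg^2=gx+\alpha y$. As $x$ and $y$
commute, induction on $m$ gives
\begin{equation}\label{bern}
y^mg=gx^m+\alpha\sum_{j=0}^{m-1}x^jy^{m-j}.
\end{equation}
Subtracting $\alpha y^m$ from both sides, and writing $p$ for $m$, we get
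\begin{equation}\label{bern2}
\beta\,y^pg^{-1}=gx^p+\alpha\sum_{r=1}^{p-1}x^ry^{p-r}\qquad(p\ge1).
\end{equation}
Multiply \eqref{bern} by $g^{-1}$ on the right and apply \eqref{bern2} to each
$y^{m-j}g^{-1}$:
\[
y^m=gx^mg^{-1}+\frac{\alpha}{\beta}\sum_{j=0}^{m-1}x^jgx^{m-j}
+\theta\sum_{j=0}^{m-1}\ \sum_{r=1}^{m-j-1}x^{j+r}y^{m-j-r}.
\]
Each value $l=j+r$ occurs $l$ times, so this is \eqref{key} for $k=m$.

We used only the relations $xy=yx$, $y=\beta^{-1}gxg$ and $g^2=\alpha g+\beta$.
They hold in the opposite algebra for $x^{-1},y^{-1},g^{-1}$, with
$(\alpha,\beta)$ replaced by $(-\alpha/\beta,1/\beta)$. This replacement fixes
$\theta$ and turns $\kappa_+$ into $\kappa_-$. Making these substitutions in the
case $k=m$ and reversing all products gives the case $k=-m$.
\end{proof}

\subsection{Removing the last strand}

Fix $n\ge0$. We interpolate between $t_n'$ and $x_n$ by the elements
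\[
y_i=(g_n\cdots g_{i+1})\,x_i\,(g_n\cdots g_{i+1})^{-1}\in\HH_{1,n+1},
\qquad 0\le i\le n,
\]
so that $y_0=t_n'$ and $y_n=x_n$. Up to a scalar, $y_i$ is the braid in which
the last strand encircles the fixed strand and the first $i$ moving strands.
For $\bk=(k_0,\ldots,k_n)\in\Z^{n+1}$ put
\[
\cl{\bk}_i=\tau_{n+1}\bigl(x_0^{k_0}\cdots x_{n-1}^{k_{n-1}}\,y_i^{k_n}\bigr),
\qquad \cl{\bk}=\cl{\bk}_n,
\]
and put $\cl{\ }=1$ for the empty sequence. Thus $\cl{\bk}$ is the class of
$t^{\bk}$ multiplied by a power of the unit $\beta$.

\begin{lemma}\label{rec}
If $i=0$ or $k_n=0$, then
\begin{equation}\label{rec0}
\cl{\bk}_i=s_{k_n}\cl{k_0,\ldots,k_{n-1}}.
\end{equation}
Otherwise write $k_n=\epsilon m$ with $\epsilon=\pm1$ and $m\ge1$, and let
$\bk^{(l)}$ be the result of the transfer of size $l$ from position $n$ to
position $i-1$. Then
\begin{equation}\label{rec1}
\cl{\bk}_i=\cl{\bk}_{i-1}+m\,\kappa_\epsilon c_\epsilon\,\cl{\bk^{(m)}}
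+\theta\sum_{l=1}^{m-1}l\,\cl{\bk^{(l)}}_i .
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{rec0} is \eqref{T2}. For \eqref{rec1} put $k=k_n$, $x=x_{i-1}$,
$w=g_n\cdots g_{i+1}$ and $v=g_{n-1}\cdots g_i$ (so $w=v=1$ if $i=n$). Then $w$
commutes with $x$, and repeated use of
$g_{j+1}g_jg_{j+1}^{-1}=g_j^{-1}g_{j+1}g_j$ gives $wg_iw^{-1}=v^{-1}g_nv$.
Conjugating \eqref{key} by $w$ therefore yields
\[
y_i^k=y_{i-1}^k+\kappa_\epsilon\sum_j x^jv^{-1}g_n^{\epsilon}\,v\,x^{k-j}
+\theta\sum_{l=1}^{m-1}l\,x^{\epsilon l}y_i^{k-\epsilon l}.
\]
Multiply on the left by $a=x_0^{k_0}\cdots x_{n-1}^{k_{n-1}}$ and apply
$\tau_{n+1}$. Since $a$, $x$ and $v$ lie in $\HH_{1,n}$, rule \eqref{T1} turns
each of the $m$ terms of the first sum into
$c_\epsilon\tau_n(ax^k)=c_\epsilon\cl{\bk^{(m)}}$. The terms of the second sum
become $l\,\cl{\bk^{(l)}}_i$.
\end{proof}

\begin{prop}\label{expand}
For $\bk\in\Z^{n+1}$ and $0\le i\le n$, the difference $\cl{\bk}_i-s_{\bk}$ is
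an $R$-linear combination of products $s_{\bm}$ with $\bm$ a descendant of $\bk$.
\end{prop}

\begin{proof}
Use induction on $(n,|k_n|,i)$ in lexicographic order, starting from
$\cl{\ }=1$. If $i=0$ or $k_n=0$, apply \eqref{rec0}: appending $k_n$ to a
descendant of $(k_0,\ldots,k_{n-1})$ gives a descendant of $\bk$. Otherwise
apply \eqref{rec1}. The induction hypothesis covers every term on its right
side. The first term gives $s_{\bk}$ plus descendants. The other terms give only
descendants, since each $\bk^{(l)}$ is itself a descendant of $\bk$.
\end{proof}

\begin{example}\label{ex}
With $\gamma=\kappa_+c_+$, Lemma~\ref{rec} gives
\[
\cl{2,1}=s_2s_1+\gamma s_3,\qquad
\cl{1,2}=s_1s_2+2\gamma s_3+\theta\cl{2,1}.
\]
Hence $\cl{1,2}=(1+\theta)\cl{2,1}+\gamma\cl{3}$, which in the trace
normalization is \eqref{counter}. In the same way
$\cl{-1,-2}=(1+\theta)\cl{-2,-1}+\kappa_-c_-\cl{-3}$.
\end{example}

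\section{The basis $\Lambda$ of $\SST$}

Let $K$ be a transversal. For $N\ge0$ let $K_N$ be the finite set of those
$\bk\in K$ with $\|\bk\|\le N$, and let $\mathcal{S}_N$ be the free submodule
with basis $\{s_{\bk}:\bk\in K_N\}$. The union of the $\mathcal S_N$ is $\SST$.

For any sequence $\bm$ we have $s_{\bm}=s_0^{e}s_{\bm^*}$, where $e$ is the
number of zeros in $\bm$ and $\bm^*\in K$ is the arrangement of its non-zero
entries. Transfers do not raise the norm, so Proposition~\ref{expand} shows that
$\cl{\bk}\in\mathcal S_N$ for $\bk\in K_N$. Let $M_N$ be the square matrix which
expresses these $\cl{\bk}$ in the basis of $\mathcal S_N$.

\subsection{The triangular matrix}

\begin{proof}[Proof of Theorem~\ref{main}]
All members of $K$ are ordered. By Proposition~\ref{expand} and
Lemma~\ref{order}, for $\bk\in K$ we have
\[
\cl{\bk}\ \in\ s_{\bk}+\sum_{\bm\in K,\ \chi(\bm)<\chi(\bk)}R\,s_{\bm}.
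\]
So $M_N$ is unitriangular when $K_N$ is listed by increasing complexity. Hence
$\{\cl{\bk}:\bk\in K_N\}$ is a basis of $\mathcal S_N$ for every $N$, and
$\{\cl{\bk}:\bk\in K\}$ is a basis of $\SST$. Its elements are unit multiples of
those of $\Lambda(K)$.
\end{proof}

\subsection{Other arrangements of the exponents}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\bk\in\Z^{n+1}$. By Proposition~\ref{expand}, $\cl{\bk}$ has degree at most
$n+1$ in the variables $s_k$, $k\neq 0$. Write $\equiv$ for congruence modulo
polynomials of degree at most $n$. We claim that
\begin{equation}\label{top}
\cl{\bk}\equiv s_{\bk}+\theta\sum l\,s_{\bm}+\theta^2P .
\end{equation}
Here the sum runs over all single partial transfers on $\bk$, with size $l$ and
result $\bm$, and $P$ is a $\Z[\theta]$-linear combination of elements of
$\Lambda'$.

More generally, \eqref{top} holds for $\cl{\bk}_i$ if the transfers from
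position $n$ to positions $\ge i$ are omitted. This follows by the induction of
Proposition~\ref{expand}. Indeed, \eqref{rec0} accounts for the transfers not
involving position $n$. In \eqref{rec1} the middle term is $\equiv0$, and the
last sum adds the partial transfers from $n$ to $i-1$ and a multiple of
$\theta^2$. A product $s_{\bm}$ with a zero entry is $\equiv0$, so the scalar
$s_0$ does not enter $P$.

Now list $K_N$ by length. Then $M_N$ is block triangular. By \eqref{top}, its
diagonal blocks have entries in $\Z[\theta]$ and are congruent to the identity
modulo $\theta$. Thus
\[
\det M_N=1+d_1\theta+d_2\theta^2+\cdots\in\Z[\theta],
\]
where $d_1$ is the sum of the sizes of all partial transfers which turn some
$\bk\in K_N$ into a rearrangement of itself. Since $\theta$ is transcendental
over $\mathbb Q$, this determinant is a non-zero element of the domain $R$. As
$N$ is arbitrary, (i) follows.

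Suppose that $\bk\in K$ is not ordered, so that $k_ik_j>0$ and $|k_i|<|k_j|$ for
some $i<j$. The partial transfer of size $|k_j|-|k_i|$ from $j$ to $i$ exchanges
these two entries. Hence $d_1>0$ for $N=\|\bk\|$, and $\det M_N$ has some degree
$e\ge1$ in $\theta$. It then contains both $q^e$ and $q^{-e}$ in the trace
normalization, and both $1$ and $z^{2e}$ in the skein normalization. So it is
not a unit, and it lies in a maximal ideal of $R$. Modulo this ideal
$\Lambda(K)$ is linearly dependent, which is impossible for a basis. This
proves~(ii).
\end{proof}

\section{Conclusions}

The passage from the classical basis of $\SST$ to the looping basis rests on the
single identity \eqref{key}. Lemma~\ref{rec} computes the change of basis
explicitly. Transfers preserve $\sum k_i$, so the matrix splits into blocks
according to this sum, as in \cite{DL1}. For computations over the Laurent
polynomial ring, such as those aimed at lens spaces, the exponents should be
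ordered as in Theorem~\ref{main}. The monotone conventions require inverting
further elements, the first of which is $q^2-q+1$.

\end{document}
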